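\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\Large \bf A short proof of the affine cylinder theorem

\vspace*{1mm}

of Akivis and Goldberg}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{3mm}

{\footnotesize
\textbf{Abstract.} Let $X$ be a complete connected complex submanifold of
$A^N(\C)$ whose Gauss map has constant rank $r<\dim X$. Akivis and Goldberg
showed that if two second fundamental forms of $X$ span a regular pencil with
distinct eigenvalues, then $X$ is a cylinder over a tangentially nondegenerate
submanifold of dimension $r$. We deduce this theorem from the chain rule, the
symmetry of the second fundamental form, and the fact that a line which misses
a hyperplane is parallel to it. The proof uses no moving frames, no focal
varieties, and neither the Codazzi nor the Riccati equation. The condition on
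the pencil is needed at one point only.
}

\vspace*{5mm}

\textbf{1. Cylinder theorems of Hartman-Nirenberg type.}
In 1959 Hartman and Nirenberg \cite{HN} obtained the following result:

\noindent
\textit{A complete connected flat hypersurface of the Euclidean space
$R^{n+1}$ is a cylinder with $(n-1)$-dimensional generators over a plane
curve.}

Flatness means here that the Gauss map has rank at most one. Abe \cite{Ab}
proved the corresponding statement for complex hypersurfaces, and Dajczer and
Florit \cite{DF} later derived it from a holomorphic Gauss parametrization.

In higher rank completeness is not enough, as the noncylindrical hypersurfaces
of rank two due to Sacksteder \cite{S} and Bourgain (see \cite{W}) show. The
structure of complete complex submanifolds of low rank was studied by Wu and
Zheng \cite{WZ} and by Piontkowski \cite{Pi}. Akivis and Goldberg \cite{AG}
found a condition on the second fundamental forms which forces a submanifold of
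any rank to be a cylinder. The present note gives a simpler proof of their
theorem.

\textbf{2. The theorem of Akivis and Goldberg.}
We identify $A^N(\C)$ with $\C^N$. Let $X\subset\C^N$ be a complex submanifold
of dimension $n$, let $T_x\subset \C^N$ be its tangent vector space at $x$, and
suppose that the Gauss map $\gamma(x)=T_x$ has constant rank $r$. The subspaces
$K_x=\ker d\gamma_x$ then form a holomorphic bundle of rank $l=n-r$. If $r=n$,
then $X$ is called \emph{tangentially nondegenerate}.

As in \cite{AG}, $X$ is \emph{complete} if the leaves of $\gamma$ are entire
affine planes of regular points, that is, if for every $x\in X$
\begin{equation}\label{complete}
x+K_x\subset X, \quad\text{and $\gamma$ is constant on } x+K_x .
\end{equation}
Closed submanifolds and metrically complete submanifolds have this property,
and $X$ may also be taken immersed (see Remarks 1 and 2 at the end).

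We call $X$ an \emph{$l$-cylinder} with \emph{director variety} $Y$ if $X=K+Y$,
where $\C^N=K\oplus W$, $\dim K=l$, and $Y$ is a submanifold of $W$. A basis
$a_1,\dots,a_l$ of $K$ and a local parametrization $h$ of $Y$ then give the
parametric equation
\begin{equation}\label{param}
x=\sum_{j=1}^l a_j y^j+h(y^{l+1},\dots,y^n).
\end{equation}

\begin{theorem}[Akivis and Goldberg \cite{AG}]
Let $X\subset A^N(\C)$ be a complete connected complex submanifold of dimension
$n$ and constant rank $r$, where $2\le r\le n-1$ and $N-n\ge2$. Assume that at
some point of $X$ two second fundamental forms $\phi'$, $\phi''$ span a regular
pencil with distinct eigenvalues. Then $X$ is an $l$-cylinder, $l=n-r$, over a
connected, tangentially nondegenerate director variety $Y$ of dimension $r$. In
particular, $X$ is given by equation \eqref{param}.
\end{theorem}

In the hypothesis, $\phi'$ and $\phi''$ are regarded as forms on the
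$r$-dimensional space $T_x/K_x$. Changing the generators of the pencil if
necessary, we take $\phi'$ nondegenerate. The condition is then that
\begin{equation}\label{char}
\det(\phi''+\lambda\phi')=0
\end{equation}
has $r$ distinct roots. The statement in \cite{AG} also mentions the inequality
$l\ge2$; the proof below works for all $l\ge1$.

Two approaches to such theorems are in use. The proof in \cite{AG} derives the
basic equations of $X$ by the method of moving frames, diagonalizes their
matrices simultaneously, splits the focus hypersurface into hyperplanes, and
differentiates once more to show that $X$ is a cone with vertex at infinity.
The second approach is metric. It works with the splitting tensor, or conullity
operator, which obeys a Riccati equation along the leaves and is nilpotent for
complete complex submanifolds (see \cite{WZ}). Its form closest to this note is
Proposition 1 of Canevari, de Freitas, Guimar\~aes, Manfio and dos Santos
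\cite{C}. Working with real submanifolds, they solve the Riccati equation and
then integrate the Codazzi equation. They conclude that the splitting tensor
preserves the kernel of each shape operator and, along a complete line in
Euclidean space, has no nonzero real eigenvalue.

Our identity \eqref{basic} is the affine version of their integrated formula,
and Lemma 2 plays the role of these two conclusions. The idea of following the
differential of the Gauss map along a generator goes back to Chern and Lashof
\cite{CL} and to \cite{HN}. What we contribute is the short route. Identity
\eqref{basic} is taken as the starting point, since it is just the chain rule.
Applying it to a single eigenvector of the pencil then replaces the
differential equations, the diagonalization of the operators, and the cone
lemma. The argument in Sections 3--5 relies on none of the results quoted
above.

\textbf{3. The basic identity.}
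Let $x\mapsto S_x\subset\C^N$ be a holomorphic map from $X$ to a Grassmannian.
Recall that its differential in a direction $w\in T_x$ is the linear map
$S_x\to\C^N/S_x$ given by
\begin{equation}\label{grass}
s(x)\mapsto ds_x(w) \bmod S_x,
\end{equation}
where $s$ is any local holomorphic section of $S$. For $S=T$ this defines the
second fundamental tensor
$$
b_x(w,z)=d\gamma_x(w)(z)\in\C^N/T_x,\qquad w,z\in T_x .
$$
It is symmetric because the bracket of two tangent fields is tangent, and its
kernel is $K_x$. The \emph{second fundamental forms} at $x$ are the scalar
forms $\xi\circ b_x$, where $\xi\in(\C^N/T_x)^*$.

Let $X$ be complete. Fix a point $x\in X$ and a holomorphic section $v$ of the
bundle $K$ near $x$. For $t\in\C$ and $w\in T_x$, put
$$
x_t=x+t\,v(x),\qquad w_t=w+t\,dv_x(w).
$$
By \eqref{complete}, we have $x_t\in X$, $T_{x_t}=T_x$, and
$K_x\subset K_{x_t}$.

\begin{lemma}
For all $t\in\C$ and $w,z\in T_x$, the vector $w_t$ lies in $T_x$, and
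\begin{equation}\label{basic}
b_{x_t}(w_t,z)=b_x(w,z).
\end{equation}
\end{lemma}

{\sf Proof.} By \eqref{complete}, the map $g(p)=p+t\,v(p)$ sends a neighborhood
of $x$ in $X$ into $X$ and satisfies $\gamma\circ g=\gamma$. Hence
$w_t=dg_x(w)\in T_{x_t}=T_x$, and the chain rule gives
$d\gamma_{x_t}(w_t)=d\gamma_x(w)$. \qed

\textbf{4. Second fundamental forms of corank one.}
We keep the notation of Section 3. A form has corank one on $T_x/K_x$ exactly
when its kernel in $T_x$ contains $K_x$ as a hyperplane.

\begin{lemma}
If the kernel $E\subset T_x$ of a second fundamental form $\phi=\xi\circ b_x$
contains $K_x$ as a hyperplane, then $dv_x(E)\subset K_x$.
\end{lemma}

{\sf Proof.} Take $e\in E\setminus K_x$ and put $\phi_t=\xi\circ b_{x_t}$.
Using \eqref{basic}, then symmetry, then \eqref{basic} again, we find that
$$
\phi(w,e_t)=\phi_t(w_t,e_t)=\phi_t(e_t,w_t)=\phi(e,w_t)=0
$$
for every $w\in T_x$. Thus $e_t\in E$. On the other hand,
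$b_{x_t}(e_t,\cdot)=b_x(e,\cdot)\ne0$, and so $e_t\notin K_x$.

Therefore the line $t\mapsto e+t\,dv_x(e)$ lies in $E$ and misses the
hyperplane $K_x$. It must be parallel to $K_x$, that is, $dv_x(e)\in K_x$.
Since such vectors $e$ span $E$, the lemma follows. \qed

\textbf{5. Proof of Theorem 1.}
Extend the covectors defining $\phi'$ and $\phi''$ to local conormal fields.
The nondegeneracy of $\phi'$ and the simplicity of the roots
$\lambda_1,\dots,\lambda_r$ of \eqref{char} are open conditions, so they hold
on a nonempty open set $U\subset X$.

At a point $x\in U$, the kernels of the forms $\phi''+\lambda_j\phi'$ on
$T_x/K_x$ are the eigenspaces of the operator $-(\phi')^{-1}\phi''$, which has
$r$ distinct eigenvalues. They are therefore lines, and they span $T_x/K_x$.
Lemma 2, applied to each of these forms, gives
$$
dv_x(T_x)\subset K_x
$$
for every local section $v$ of $K$. By \eqref{grass}, the holomorphic map
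$x\mapsto K_x$ has zero differential on $U$. Since $X$ is connected, $K_x$ is a
fixed subspace $K$ on all of $X$.

Now \eqref{complete} says that $X+K=X$. Choose a complement $W$ of $K$ and put
$Y=X\cap W$, so that $X=K+Y$. The intersection is transversal because
$K\subset T_x$, and hence $Y$ is a submanifold of dimension $r$. It is
connected, being the projection of $X$ to $W$. Finally, $T_{k+y}=K\oplus T_yY$
for $k\in K$ and $y\in Y$, so the Gauss map of $Y$ has the same rank $r$ as
that of $X$. \qed

\vspace*{2mm}

We close with three remarks on the scope of the theorem.

\textbf{Remark 1.} Suppose that $X$, of constant rank, is closed in $\C^N$ or
is complete in the induced Hermitian metric. It is classical that the leaves of
a Gauss map of constant rank $r$ are open subsets of affine $(n-r)$-planes
(\cite{GH}, (2.10); \cite{AG1}, Theorem 4.1). Each leaf is a component of a
fiber of $\gamma$, so it is closed in $X$. It is then closed in its plane in
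the first case and metrically complete in the second. In either case it is the
whole plane, and \eqref{complete} holds. The director variety $Y$, being closed
in $X$, is closed or metrically complete whenever $X$ is.

\textbf{Remark 2.} For a holomorphic immersion $f:X\to\C^N$, completeness means
that $f$ maps each leaf bijectively onto a plane. The proof is the same, with
$g(p)$ the point of the leaf through $p$ that lies over $f(p)+t\,v(p)$. This
point depends holomorphically on $p$, because it is given by the flow of the
holomorphic vector field $\dot p=df_p^{-1}(k)$, $\dot k=0$ on the manifold of
pairs $(p,k)$ with $k\in K_p$. In the last step one takes $Y=f^{-1}(W)$. Each
leaf meets $Y$ exactly once, so $X\cong K\times Y$ and $f(k,y)=k+f(y)$.

\textbf{Remark 3.} The pencil served only to supply forms of corank one whose
kernels span $T_x/K_x$. If $r=1$, the zero form already does this. Hence the
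same proof gives the cylinder theorem for constant rank one in any codimension
(compare \cite{Ab} and \cite{Pi}).

\makeatletter \renewcommand{\@biblabel}[1]{\hfill#1.}\makeatother
\end{document}
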